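\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathbb X}
\newcommand{\V}{\mathbb V}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\ba}{\mathbf a}
\newcommand{\n}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Sharp nonlinear balance and uniqueness for degenerate parabolic equations with dynamic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a parabolic equation of $p$-Laplace type, $1<p<\infty$, in which interior absorption competes with a source in a dynamic boundary condition. Gal gave sufficient conditions for the existence of global weak solutions and left their uniqueness open. Under his strict inequality between the growth exponents, we prove that weak solutions are unique, depend Lipschitz continuously on their $L^2$-data, and obey an $L^\infty$-bound independent of the data. We then replace the sufficient conditions by sharp ones. For power-like nonlinearities we find the exact threshold for dissipativity and blowup, for all exponents and in every dimension. For pure powers we also decide what happens at the threshold, where the curvature of the boundary causes blowup exactly when $p>2$. For the semilinear equation with general nonlinearities we obtain a necessary and sufficient integral test for blowup.
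\end{abstract}

\section{Introduction}

This article is concerned with the equation
\begin{equation}\label{eq1}
\partial_tu-\dv\big(a(|\nabla u|^2)\nabla u\big)+f(u)=h_1(x)\quad\text{in }\Omega\times(0,\infty),
\end{equation}
where $\Omega\subset\mathbb R^N$, $N\ge1$, is a bounded domain with smooth boundary $\Gamma$, together with the dynamic condition
\begin{equation}\label{eq2}
\partial_tu+b(x)a(|\nabla u|^2)\partial_\n u+g(u)=h_2(x)\quad\text{on }\Gamma\times(0,\infty).
\end{equation}
The functions $b,h_1,h_2$ are bounded and $b_0:=\operatorname{ess\,inf}b>0$. The model case is
\begin{equation}\label{model}
a(s)=\nu s^{(p-2)/2};\qquad f(s)\sim c_f|s|^{r_1-2}s,\quad g(s)\sim-c_g|s|^{r_2-2}s\quad\text{as }|s|\to\infty,
\end{equation}
with $p,r_1,r_2>1$ and $\nu,c_f,c_g>0$. Thus $f$ absorbs, while $g$ is a source. Throughout,
\[
q:=p/(p-1),\qquad \gamma:=\max\{r_2,\,q(r_2-1)\}.
\]

Well-posedness and attractors for subcritical nonlinearities were obtained by Gal and Warma \cite{GW}. Gal \cite{Gal} allowed arbitrary polynomial growth and competing signs. For \eqref{model} with $r_1\ge p$, his balance condition gives a global weak solution for $L^2$-data if $r_1>\gamma$. It also does so if $r_1=\gamma>p$, $h_2=0$, and $c_g$ lies below a bound involving a Poincar\'e constant of $\Omega$. For $r_1>\gamma$ and $p\ge2$ he showed that the solutions so constructed become bounded. Uniqueness was left open, and the dynamics was described by a trajectory attractor. Later work treats sup-norm estimates for systems \cite{Gal2}, elliptic equations with globally Lipschitz $f$ \cite{GM}, and the $p$-Laplacian with $g=0$ \cite{BCP}. Closest to our blowup results is \cite{CDDV}. It concerns a semilinear elliptic equation in a ball, with a dynamic boundary source that dominates the absorption.

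More is known for the heat equation when $\partial_tu$ is absent from \eqref{eq2}. There the critical relation $r_1=2(r_2-1)$ and the critical coefficient go back to \cite{CFQ,LMW}; see also \cite{AMTR,ARB,RT}. Harada and \^Otani \cite{HO} showed that at the critical coefficient all positive solutions blow up if $N\ge2$. Supercritical initial data are considered in \cite{RV}.

Our goal is to settle the uniqueness question for $r_1>\gamma$ and to find the exact balance for \eqref{eq1}--\eqref{eq2}. We describe the results for \eqref{model} with continuous $b$. Call the problem \emph{dissipative} if all solutions with bounded data are global and eventually stay in one fixed ball of $L^\infty$, after a time that is uniform for bounded sets of data. Put $c_*=\infty$ if $r_1>\gamma$, $c_*=0$ if $r_1<\gamma$, and $c_*=\Lambda(c_f)$ if $r_1=\gamma$, where
\begin{equation}\label{Lam}
\Lambda(c):=\begin{cases}
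b_0\,\nu^{1/p}\big(c/(r_2-1)\big)^{1/q},& r_2>p,\\[2mm]
\displaystyle\min_{\varphi\in W^{1,p}(\Omega)}\frac{\int_\Omega(\nu|\nabla\varphi|^p+c|\varphi|^p)\,dx}{\int_\Gamma|\varphi|^p\,b^{-1}dS},& r_2=p,\\[4mm]
c\,|\Omega|\big/\int_\Gamma b^{-1}dS,& r_2<p.
\end{cases}
\end{equation}
Theorem \ref{class} gives the following alternatives.

\smallskip\noindent\textbf{Case (i)}: $c_g<c_*$. The problem is dissipative.

\smallskip\noindent\textbf{Case (ii)}: $c_g>c_*$. The problem is not dissipative. Some solutions blow up in finite time if and only if $r_2>2$.

\smallskip\noindent\textbf{Case (iii)}: $c_g=c_*$. Lower order terms now matter, so we take pure powers with $r_2\ge2$, $h_1=h_2=0$, and $b$ constant if $r_2>p$. The problem is not dissipative. Some solutions blow up if and only if
\begin{equation}\label{border}
\text{either}\quad r_2>p>2\ \text{ and }\ N\ge2,\qquad\text{or}\quad 3-2/p<r_2<p .
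\end{equation}
In particular, for $p=2$ the term $\partial_tu$ in \eqref{eq2} removes the blowup found in \cite{HO}.

\smallskip
The range $r_2>p$ rests on Theorem \ref{bal}, which allows general $a,f,g$ without polynomial bounds on $f$ and $g$. For $a\equiv\nu$ and constant $b$ it leads to a simple test. Let $F'=f$. Under the Keller--Osserman condition and monotonicity assumptions, blowup occurs if and only if
\[
\int^\infty\frac{ds}{\big(-g(s)-b\sqrt{2\nu F(s)}\big)_+}<\infty .
\]
Our barriers are built from the one-dimensional profiles of Keller and Osserman \cite{K,O}. Comparison with such profiles is familiar from the static problem \cite{AMTR,ARB,CFQ}, and the appearance of the mean curvature at second order is known for large solutions of elliptic equations \cite{BM,DL}.

For $L^2$-data, we show that when $r_1>\gamma$ and $r_2\ge2$, \emph{every} weak solution is bounded by $C(1+t^{-1/(\theta-1)})$, where $\theta=\min\{r_1/q,r_1-1\}$. The inequality $r_1>\gamma$ says precisely that the power $r_2-2$ of this bound is integrable at $t=0$. Under the assumptions on $f'$ and $g'$ made in \cite{Gal}, this gives uniqueness, Lipschitz dependence, and a global attractor in the usual sense. Uniqueness persists for $r_1=\gamma$ and small $c_g$.

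The paper is organized as follows. Section 2 deals with $L^2$-data. Section 3 contains the general balance theorem, the integral test, and the classification above, and ends with the questions that we leave open. Two auxiliary lemmas are proved in the Appendix.

\section{Well-posedness for $L^2$-data}

As in \cite{Gal}, let $d\mu=dx|_\Omega\oplus b^{-1}dS|_\Gamma$ and $\X^s=L^s(\overline\Omega,\mu)$, with norm $\|\cdot\|_s$. Elements of $\X^s$ are pairs $U=(u,v)$. A function $u\in W^{1,p}(\Omega)$ is identified with $(u,u|_\Gamma)$, and $\V:=W^{1,p}(\Omega)\cap\X^2$. We write $d(x)=\operatorname{dist}(x,\Gamma)$ and fix $\ell_0>0$ such that $d$ is smooth on $\{d\le\ell_0\}$. We also set
\[
\ba(\xi)=a(|\xi|^2)\xi,\qquad \alpha(r)=a(r^2)r,\qquad \F(U)=(f(u)-h_1,\ g(v)-h_2).
\]
The first of the following hypotheses is always in force.

\medskip\noindent(H1) $\alpha$ is continuous and nondecreasing on $[0,\infty)$, $\alpha(0)=0$, and
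$\nu r^{p-1}\le\alpha(r)\le c_1(1+r^{p-1})$.

\medskip\noindent(H2) $f,g$ are continuous and, for some $r_1>1$ and $c_0,\eta,C>0$,
\[
f(s)s\ge c_0|s|^{r_1}-C,\qquad |f(s)|\le C(1+|s|^{r_1-1}),\qquad |g(s)|\le\eta|s|^\theta+C,
\]
where $\theta:=\min\{r_1/q,\ r_1-1\}$.

\medskip\noindent(H3) $f,g$ are locally Lipschitz and $f'(s),g'(s)\ge-\eta|s|^{\theta-1}-C$ a.e.

\medskip
Note that $r_1>\gamma$ is equivalent to $r_2-1<\theta$, and $r_1=\gamma$ to $r_2-1=\theta$. A constant is called \emph{structural} if it depends only on $\Omega,p,\nu,c_1,b_0,r_1,c_0$. Let
\[
\beta(y)=\min\{r\ge0:\alpha(r)=y\},\qquad A(r)=\int_0^r\alpha,\qquad A^*(y)=\int_0^y\beta .
\]
Then $\beta(y)\le(y/\nu)^{q-1}$. For $y$ bounded away from zero, $\beta(y)\asymp y^{q-1}$ and $A^*(y)\asymp y^q$.

The functional $\J(U)=\int_\Omega A(|\nabla u|)dx$, with domain $\V$, is convex, lower semicontinuous and densely defined on $\X^2$. Its subdifferential $\B$ is characterized by
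\[
\int_{\overline\Omega}(\B U)\,\sigma\,d\mu=\int_\Omega\ba(\nabla u)\cdot\nabla\sigma\,dx\qquad(\sigma\in\V).
\]
If $u$ and $\ba(\nabla u)$ are Lipschitz, then $\B U=(-\dv\ba(\nabla u),\ b\,\ba(\nabla u)\cdot\n)$. The problem therefore reads
\begin{equation}\label{abs}
\partial_tU+\B U+\F(U)=0,\qquad U(0)=U_0 .
\end{equation}
We use the following facts from \cite[Lemme 3.3, Th\'eor\`eme 3.6, Proposition 3.12]{Br}. If $f,g$ are globally Lipschitz and $U_0\in\X^2$, there is a unique
\begin{equation}\label{reg}
U\in C([0,T];\X^2)\cap W^{1,2}_{loc}((0,T];\X^2)
\end{equation}
satisfying \eqref{abs} for a.e.\ $t$. The function $\J(U)$ is integrable on $(0,T)$. It is locally absolutely continuous on $(0,T]$, and on $[0,T]$ if $U_0\in\V$, with derivative $\int\B U\,\partial_tU\,d\mu$.

\begin{definition}
A \emph{bounded solution} on $[0,T]$ is a bounded function of class \eqref{reg} that satisfies \eqref{abs} for a.e.\ $t$.

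If (H2) holds with $\theta>1$, a \emph{weak solution} is a function $U\in C([0,\infty);\X^2)$ such that $v=u|_\Gamma$ for a.e.\ $t$, $u\in L^p(0,T;W^{1,p}(\Omega))\cap L^{r_1}(\Omega\times(0,T))$ for all $T$, and
\[
\frac d{dt}\int_{\overline\Omega}U\sigma\,d\mu+\int_\Omega\ba(\nabla u)\cdot\nabla\sigma\,dx+\int_{\overline\Omega}\F(U)\sigma\,d\mu=0\quad\text{in }\mathcal D'(0,\infty)
\]
for all $\sigma\in W^{1,p}(\Omega)\cap L^{r_1}(\Omega)$.
\end{definition}

This is the energy class in which the solutions of \cite{Gal} are constructed. We do not assume that a weak solution arises from any approximation scheme. By Lemma \ref{trace}, $v\in L^{\theta+1}(\Gamma\times(0,T))$, so all terms make sense.

Let $Y$ be a weak solution, a difference of two weak solutions, or a weak solution minus $P(x)+ct$ with $P$ Lipschitz. If $\pi$ is Lipschitz and piecewise affine with $\pi(0)=0$, then $\pi(Y)$ may be used as a test function, and it turns $\partial_tY$ into $\frac d{dt}\int\!\int_0^Y\pi(s)\,ds\,d\mu$. This follows as usual by Steklov averaging, because $Y\mapsto\pi(Y)$ is continuous in each of the spaces above.

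\begin{proposition}\label{comp}
Let $f,g$ be locally Lipschitz.

(a) Each $U_0\in\X^\infty$ has a unique maximal bounded solution. Either it is global, or $\|U(t)\|_\infty\to\infty$ in finite time.

(b) Let $U$ be a bounded solution on $[t_0,t_1]$. Let $Z:[t_0,t_1]\to D(\B)$ be bounded in $\X^\infty$ and Lipschitz in $\X^2$. If $U(t_0)\le Z(t_0)$ and
\[
\partial_tZ+\B Z+\F(Z)\ge0\quad\text{a.e. on }\{U>Z\},
\]
then $U\le Z$. The same holds with all inequalities reversed.
\end{proposition}

\begin{proof}
For (b), subtract the two relations and multiply by $w=(U-Z)_+$. Since $\ba$ is monotone, $\frac d{dt}\|w\|_2^2\le C\|w\|_2^2$, so $w=0$. If $f,g$ are globally Lipschitz, this argument does not need $U$ to be bounded.

For (a), let $\|U_0\|_\infty\le R$ and make $f,g$ constant on each side of $[-R-1,R+1]$. Let $L$ bound the modified $\F$. Comparison with $\pm(R+Lt)$ shows that the solution of the modified problem solves \eqref{abs} for $t\le1/L$. Uniqueness follows from (b), and continuation gives the alternative.
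\end{proof}

The next lemma is the main tool of this section. In the $L^2$ sense, it halves the height of a solution in a prescribed time.

\begin{lemma}\label{half}
There are structural constants $\eta_0,C_0>0$ with the following property. If (H2) holds with $\eta\le\eta_0$, there is $M_0\ge1$ such that, for $M\ge M_0$ and $T_M:=C_0M^{1-\theta}$, every weak or bounded solution satisfies
\begin{align}
\|(U(t)-2M)_+\|_2&\le\|(U(t_0)-M)_+\|_2\qquad(t_0\le t\le t_0+T_M),\label{h1}\\
\|(U(t_0+T_M)-M/2)_+\|_2&\le\|(U(t_0)-M)_+\|_2\label{h2}
\end{align}
as long as it exists. The same holds for $-U$. In particular, the problem is dissipative if $f,g$ are also locally Lipschitz.
\end{lemma}

\begin{proof}
\textbf{Step 1} (The barrier). For $\eps\in(0,1)$ let $J=\eps M^\theta$ and $\ell=\ell_0M^{\theta+1-r_1}\le\ell_0$. Define
\[
P(x)=\int_{\min\{d(x),\ell\}}^{\ell}\beta\big(J(1-s/\ell)\big)\,ds .
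\]
Then $\ba(\nabla P)=-J(1-d/\ell)_+\nabla d$, so $\ba(\nabla P)\cdot\n=J$ on $\Gamma$. Since $q\theta\le r_1$, we have, with structural constants,
\[
|\dv\ba(\nabla P)|\le C\eps M^{r_1-1},\qquad|\nabla P|^p\le CM^{r_1},\qquad0\le P\le C\eps^{q-1}M .
\]
Take $\eps$ so small that $P\le M/4$. Set
\[
\lambda=J\min\{1,b_0/2\},\qquad T_M=\frac{3M}{4\lambda},\qquad Z=P+M-\lambda(t-t_0).
\]
On $[t_0,t_0+T_M]$ we have $M/4\le Z\le2M$. Moreover $Z(t_0)\ge M$ and $Z(t_0+T_M)\le M/2$. It therefore suffices to show that $\|w\|_2$ is nonincreasing, where $w=(U-Z)_+$.

\textbf{Step 2} (The energy estimate). Put $Q=(\ba(\nabla u)-\ba(\nabla P))\cdot\nabla w\ge0$. Testing with $w$ gives
\[
\frac12\frac d{dt}\|w\|_2^2+\int_\Omega Q\,dx+\int_\Omega I_1w\,dx+\int_\Gamma I_2w\,\frac{dS}b=0,
\]
where $I_1=f(u)-h_1-\lambda-\dv\ba(\nabla P)$ and $I_2=g(v)-h_2-\lambda+bJ$.

Where $w>0$, we have $u\ge\max\{M/4,w\}$. Also $\lambda\le\eps M^{r_1-1}$. Hence $I_1w\ge\frac{c_0}2w^{r_1}$ for a small structural $\eps$, which we now fix, and all large $M$.

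For large $M$ we also have $I_2\ge\frac14b_0\eps M^\theta-\eta|v|^\theta$. Where $0<w\le2M$, we have $0<v\le4M$, so $I_2\ge0$ if $4^{\theta+1}\eta\le b_0\eps$. Where $w>2M$, we have $v\le2w\le4(w-M)$. Thus $I_2w\ge-C\eta(w-M)_+^{\theta+1}$ on $\Gamma$. Lemma \ref{trace}, applied to $(w-M)_+$, now yields
\[
\frac12\frac d{dt}\|w\|_2^2+\int_\Omega\Big(Q+\frac{c_0}2w^{r_1}\Big)dx\le C\eta\int_{\{w>M\}}\big(|\nabla w|^p+w^{r_1}\big)dx .
\]
On $\{w>M\}$, (H1) and Young's inequality give
\[
|\nabla w|^p\le C(Q+1+|\nabla P|^p)\le C(Q+w^{r_1}).
\]
These constants are structural, so the right-hand side is absorbed if $\eta\le\eta_0$. This proves \eqref{h1} and \eqref{h2}. The hypotheses are invariant under $U\mapsto-U$.

Finally, a solution with $\|U_0\|_\infty\le2^nM_0$ satisfies $\|U\|_\infty\le M_0$ after $n$ applications of \eqref{h1}--\eqref{h2}. Further applications with $M=M_0$ show that $\|U\|_\infty\le2M_0$ from then on.
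\end{proof}

\begin{theorem}\label{wp}
Assume (H2) with $\theta>1$. There are structural constants $\eta_1,C_1>0$ such that the following holds if $\eta\le\eta_1$.

(a) Every weak solution satisfies
\begin{equation}\label{univ}
\|U(t)\|_\infty\le\max\big\{M_0,\ (C_1/t)^{1/(\theta-1)}\big\}\qquad(t>0).
\end{equation}

(b) Assume also (H3). Then each $U_0\in\X^2$ has exactly one weak solution $U(t)=S(t)U_0$. The maps $S(t)$ are continuous on $\X^2$, and the semigroup has a global attractor that is bounded in $\X^\infty\cap W^{1,p}(\Omega)$.

(c) If moreover $f',g'\ge-C(1+|s|)^\rho$ with $0\le\rho<\theta-1$, then
\[
\|S(t)U_0-S(t)\widetilde U_0\|_2\le Ce^{Ct}\|U_0-\widetilde U_0\|_2,
\]
with $C$ independent of $t$ and of the initial data.
\end{theorem}

\begin{proof}
\textbf{Step 1} (The universal bound). Let $C_1=C_0\sum_{j\ge1}2^{j(1-\theta)}$, and let $M$ be the right-hand side of \eqref{univ}. Then $t_n:=t-\sum_{j=1}^nT_{2^jM}>0$. Applying \eqref{h2} at the levels $2^nM,\dots,2M$ gives
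\[
\|(U(t)-M)_+\|_2\le\|(U(t_n)-2^nM)_+\|_2 .
\]
The right-hand side tends to zero, because $U([0,t])$ is compact in $\X^2$. The same argument applies to $-U$, and (a) follows.

\textbf{Step 2} (Uniqueness). Testing with $U$ and using Lemma \ref{trace}, we get for small $\eta$
\begin{equation}\label{en}
\|U(t)\|_2^2+c\int_0^t\!\!\int_\Omega\big(|\nabla u|^p+|u|^{r_1}\big)\le\|U_0\|_2^2+Ct .
\end{equation}
Let $r_1'$ be the conjugate exponent of $r_1$. Since $\theta r_1'\le\theta+1$, the norm of $\F(U)$ in $L^{r_1'}(\overline\Omega\times(0,1))$ is bounded in terms of $\|U_0\|_2$.

Let $Y=U-\widetilde U$ be the difference of two weak solutions, and put $y=\|Y\|_1$. Test with $\max\{-1,\min\{1,Y/\delta\}\}$ and let $\delta\to0$. This gives
\[
y(t)\le y(s)-\int_s^t\!\!\int_{\overline\Omega}\big(\F(U)-\F(\widetilde U)\big)\operatorname{sgn}Y\,d\mu\,d\tau\qquad(0\le s\le t).
\]
We use this inequality twice, as in the Krasnosel'skii--Krein criterion for ordinary differential equations. First, H\"older's inequality gives $y(s)\le y(0)+Cs^{1/r_1}$ for $s\le1$. Second, (H3) and \eqref{univ} give $y(t)\le y(s)+\int_s^t(C+\eta C_1/\tau)\,y\,d\tau$ for $s>0$. Therefore
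\begin{equation}\label{L1}
y(t)\le e^{Ct}(t/s)^{\eta C_1}\big(y(0)+Cs^{1/r_1}\big)\qquad(0<s\le\min\{t,1\}).
\end{equation}
We require $\eta_1C_1<1/r_1$. If $y(0)=0$, letting $s\to0$ shows that $y\equiv0$. More generally, $\sup_{[0,T]}y\to0$ as $y(0)\to0$, uniformly for data bounded in $\X^2$. By \eqref{univ}, this also gives continuous dependence in $\X^2$ at each $t>0$.

\textbf{Step 3} (Existence). Truncate $U_0$ at height $n$. By Lemma \ref{half} the corresponding bounded solutions are global, and so they are weak solutions. By Step 2 they converge in $C([0,T];\X^1)$ to some $U$, which satisfies \eqref{univ} and \eqref{en}. For $\tau>0$, continuous dependence shows that $U(\tau+\cdot)$ is the bounded solution with datum $U(\tau)$. As $t\to0$, we have $U(t)\to U_0$ weakly in $\X^2$, and \eqref{en} makes the convergence strong. Hence $U$ is a weak solution.

\textbf{Step 4} (The attractor, and Lipschitz dependence). For $t\ge1$,
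\[
\frac d{dt}\J(U)=-\int\B U\,(\B U+\F(U))\,d\mu\le\tfrac14\|\F(U)\|_2^2\le C .
\]
Also $\int_1^2\J(U)dt\le C$, by \eqref{univ} and \eqref{en} started at $t=1$. Thus $S(2)\X^2$ is bounded in $\X^\infty\cap W^{1,p}(\Omega)$, and hence relatively compact in $\X^2$. A semigroup of continuous maps with a compact absorbing set has a global attractor \cite[Theorem I.1.1]{T}. This proves (b).

Under the hypothesis of (c), testing with $Y$ gives
\[
\frac d{dt}\|Y\|_2^2\le C\big(1+t^{-\rho/(\theta-1)}\big)\|Y\|_2^2 .
\]
The coefficient is integrable at $t=0$, and Gronwall's lemma applies.
\end{proof}

\begin{corollary}
Let $r_2\ge2$, and let $f,g\in C^1(\mathbb R)$ satisfy
\[
f'(s)\sim(r_1-1)c_f|s|^{r_1-2},\qquad g'(s)\sim-(r_2-1)c_g|s|^{r_2-2}\qquad(|s|\to\infty),
\]
with $c_f,c_g>0$. If $r_1>\gamma$, all conclusions of Theorem \ref{wp} hold. If $r_1=\gamma$ and $c_g$ is small enough, (a) and (b) hold.
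\end{corollary}

\begin{proof}
Take $c_0=c_f/2$. If $r_1>\gamma$, then (H2) and (H3) hold for every $\eta>0$, and $\rho=r_2-2<\theta-1$. If $r_1=\gamma$ and $r_2>2$, then $\theta=r_2-1>1$, and (H2), (H3) hold with $\eta=r_2c_g$. The case $r_1=\gamma$, $r_2=2$ has $\theta=1$ and is not part of the assertion, since \eqref{univ} requires $\theta>1$.
\end{proof}

\section{Dissipativity and blowup}

In this section $f,g$ are locally Lipschitz, and ``solution'' means the maximal bounded solution with datum in $\X^\infty$. We prove upper bounds only. Lower bounds follow by replacing $U$ with $-U$.

\subsection{The balance for general nonlinearities}

We compare $f$ with a function $f_0$ satisfying the Keller--Osserman condition.

\medskip\noindent(H4) $\alpha$ is strictly increasing, $f_0:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing, and $F(s):=\int_0^sf_0$ satisfies $\int^\infty F^{-1/p}ds<\infty$.

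\medskip
For $\kappa\in\mathbb R$, define $\Phi$ and $\Phi_\kappa$ by
\[
A^*(\Phi(s))=F(s),\qquad A^*(\Phi_\kappa(s))=F(s)-\kappa\int_0^s\Phi .
\]
Here $\Phi(s)$ is the flux that a flat stationary boundary layer of height $s$ absorbs, and $\Phi_\kappa$ includes a correction for curvature.

By (H4), $sF(s)^{-1/p}\to0$. Since $\Phi\asymp F^{1/q}$ and $F\le sf_0$, we get $\Phi=o(f_0)$. Hence $\Phi_\kappa$ is defined for large $s$, and $\Phi_\kappa/\Phi\to1$ because $(A^*)^{-1}$ is concave.

Let $H=-\Delta d|_\Gamma$ be the sum of the principal curvatures. Then $\max H>0$ if $N\ge2$, and $H=0$ if $N=1$.

\begin{theorem}\label{bal}
Assume (H4).

(a) Suppose that $\min\{f(s),-f(-s)\}\ge f_0(s)$ for large $s$. Let $\kappa>\max H$ and
\[
D(s):=\max\{-g(s),g(-s)\}-b_0\Phi_\kappa(s).
\]
If $\int^\infty ds/(1+D_+)=\infty$, all solutions are global. If $\limsup_{s\to\infty}D(s)<-\|h_2\|_\infty$, the problem is dissipative.

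(b) Suppose that $f(s)\le f_0(s)$ for large $s$. Let $x_0\in\Gamma$, $\kappa<H(x_0)$, and $b\le b_1$ near $x_0$. Assume that
\[
\min\{-g-b_1\Phi_\kappa,\ \Phi\}\ge\omega\quad\text{for large }s,
\]
where $\omega$ is continuous, $\omega\to\infty$, $\omega F^{-1/p}$ is nonincreasing, and $\int^\infty ds/\omega<\infty$. Then there is $R$ such that every solution with $U_0\ge R$ blows up in finite time.
\end{theorem}

\begin{proof}
\textbf{Step 1} (The profile). Fix $\kappa'\in\mathbb R$. For large $s_0$ and $s\ge s_0$, let
\[
E(s)=\int_{s_0}^s(f_0-\kappa'\Phi),\qquad\Psi=(A^*)^{-1}\circ E,\qquad W=\beta\circ\Psi .
\]
Then $E'\ge f_0/2>0$, and $\Psi'W=E'$ for $s>s_0$. As $s\to\infty$, we have $\Psi/\Phi\to1$ and $W\asymp F^{1/p}$. Moreover, for large $s$,
\begin{equation}\label{order}
\Psi\ge\Phi_\kappa\ \text{ if }\kappa'<\kappa,\qquad\Psi\le\Phi_\kappa\ \text{ if }\kappa'>\kappa .
\end{equation}
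Use $1/W=\Psi'/E'$ where $E\le1$, and $W\ge cE^{1/p}$ where $E\ge1$. This gives
\[
z_0:=\int_{s_0}^\infty\frac{ds}W\le\frac C{f_0(s_0)}+C\int_0^\infty\big(F(s_0+s)-F(s_0)\big)^{-1/p}ds .
\]
The last integral is finite, and its integrand decreases to zero as $s_0\to\infty$. So $z_0\to0$.

Define $\psi$ by $\int_{\psi(z)}^\infty ds/W=z$ for $0<z\le z_0$, and $\psi=s_0$ for $z\ge z_0$. Then $\psi'=-W(\psi)$. The function $\Psi\circ\psi$ is locally Lipschitz, with derivative $-E'(\psi)$ on $(0,z_0)$.

Let $\phi\ge0$ be smooth with $|\nabla\phi|=1$ in a neighborhood of $\{\phi\le z_0\}$. For $\tau>0$ and $Z=\psi(\phi+\tau)$ we have $\ba(\nabla Z)=-\Psi(Z)\nabla\phi$. Hence
\begin{equation}\label{BZ}
\B Z=\Big(-E'(Z)1_{\{Z>s_0\}}+\Psi(Z)\Delta\phi,\ \ -b\,\Psi(Z)\,\nabla\phi\cdot\n\Big).
\end{equation}
If $\tau\in(0,z_0)$ depends on $t$ and $y=\psi(\tau)$, then $Z\le y$ and
\begin{equation}\label{Zt}
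\partial_tZ=W(Z)\,y'/W(y).
\end{equation}

\textbf{Step 2} (Global existence). Choose $\max H<\kappa''<\kappa'<\kappa$ and $\phi=d$. Since $\kappa'>0$, we have $\Psi\le\Phi$. Take $s_0$ so large that $z_0<\ell_0$, that $\Delta d\ge-\kappa''$ on $\{d\le z_0\}$, that $f\ge f_0$ on $[s_0,\infty)$, and that $(\kappa'-\kappa'')\Phi(s_0)\ge1+\|h_1\|_\infty$. For every constant $m\ge0$, \eqref{BZ} gives
\begin{equation}\label{in}
\B(Z+m)+\F(Z+m)\ge(\kappa'-\kappa'')\Phi(Z)-\|h_1\|_\infty\ge1\quad\text{in }\Omega .
\end{equation}
By \eqref{order} there is $s_1>s_0$ such that
\begin{equation}\label{bd}
\B Z+\F(Z)\ge-D(y)-\|h_2\|_\infty\quad\text{on }\Gamma,\qquad\text{if }y\ge s_1 .
\end{equation}
Given $U_0$, take $s_0\ge\|U_0\|_\infty$ and solve $y'=1+\|h_2\|_\infty+D_+(y)$ with $y(0)=s_1$. By the integral condition, $y$ is global. By \eqref{Zt}--\eqref{bd}, $Z$ is a supersolution. So $U(t)\le y(t)$.

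\textbf{Step 3} (Dissipativity). Enlarge $s_1$ so that the right-hand side of \eqref{bd} is at least some $\delta\in(0,1)$. Then $Z$ is a stationary supersolution for each $y\ge s_1$. Taking $s_0\ge R$, we find $L=L(R)$ such that $U\le L$ for all time whenever $\|U_0\|_\infty\le R$.

Now fix $s_0,s_1$ independently of $R$. We may assume $L\ge s_1$, and we choose $\tau$ with $\psi(\tau)=L$. For $0\le t\le L$, compare $U$ with $\psi(d+\tau)+L-t$. This function is a supersolution in $\Omega$ by \eqref{in}. It is at least $L\ge U$ on $\Gamma$ and at $t=0$. Proposition \ref{comp} gives $U(L)\le\psi(d+\tau)$.

Next let $\tau$ increase with speed $\delta/W(L)$ until $\psi(\tau)=s_1$, and keep it constant afterwards. Then $|\partial_tZ|\le\delta$, so $Z$ remains a supersolution. Hence $U\le s_1$ after a time depending only on $R$.

\textbf{Step 4} (Blowup). Choose $\kappa<\kappa'<\kappa''<H(x_0)$. Near $x_0=0$, write $\Omega=\{x_N>\varrho(x')\}$ with $\varrho(0)=0$ and $\nabla\varrho(0)=0$. Let $\phi$ be the signed distance to the graph of $\varrho(x')-\eps|x'|^2$, positive above it. Then $\Delta\phi(0)=-H(x_0)+2(N-1)\eps$.

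For small $\eps$ there is a closed ball $\mathcal O$ about $x_0$ on which $\phi$ is smooth, $\Delta\phi\le-\kappa''$ and $b\le b_1$. Also $\phi>0$ on $\overline\Omega\cap\mathcal O\setminus\{x_0\}$. Take $s_0$ so large that $\phi>z_0$ on $\overline\Omega\cap\partial\mathcal O$, and extend $Z$ by $s_0$ outside $\mathcal O$.

By \eqref{order} and \eqref{BZ}, there are $\delta>0$ and $s_1>s_0$ such that, on $\{Z\ge s_1\}$,
\begin{equation}\label{sub}
\B Z+\F(Z)\le\begin{cases}
\kappa'\Phi(Z)-\kappa''\Psi(Z)+\|h_1\|_\infty\le-\delta\Phi(Z)&\text{in }\Omega,\\
b_1\Psi(Z)+g(Z)+\|h_2\|_\infty\le-\delta\omega(Z)&\text{on }\Gamma .
\end{cases}
\end{equation}
Let $y'=\eps'\omega(y)$. Since $W\asymp F^{1/p}$ and $\omega F^{-1/p}$ is nonincreasing, \eqref{Zt} gives $\partial_tZ\le C\eps'\omega(Z)$ on $\{Z\ge s_1\}$. For small $\eps'$, independent of $y(0)$, the function $Z$ is therefore a subsolution on this set.

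Comparison with $s_1+1-Ct$ gives $t_1>0$ such that $U_0\ge s_1+1$ implies $U\ge s_1$ for $t\le t_1$, as long as $U$ exists. Choose $y(0)=R\ge s_1+1$ so large that $y$ blows up at some time $t_*<t_1$. If $U_0\ge R$, then $\{Z>U\}\subset\{Z>s_1\}$, and Proposition \ref{comp} gives $U\ge Z$. Since $Z(x_0,t)=y(t)$, the solution cannot remain bounded up to $t_*$.
\end{proof}

To leading order, the balance is thus $-g=b_0\Phi$.

\begin{corollary}\label{lead}
Assume (H4).

(a) If $f$ is as in Theorem \ref{bal}(a) and $\limsup_{s\to\infty}\max\{-g(s),g(-s)\}/\Phi(s)<b_0$, the problem is dissipative.

(b) Let $f$ be as in Theorem \ref{bal}(b), and let $b$ be continuous. If $\liminf_{s\to\infty}(-g/\Phi)>b_0$ and $\int^\infty ds/\Phi<\infty$, some solutions blow up. The integral condition follows from (H4) when $p\ge2$.
\end{corollary}

\begin{proof}
Recall that $\Phi_\kappa/\Phi\to1$. In (a), $D\to-\infty$. In (b), let $x_0$ be a minimum point of $b$, take $b_1$ slightly above $b_0$, and let $\omega=\delta F^{1/\max\{p,q\}}$ with small $\delta$.
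\end{proof}

\subsection{An integral test in the semilinear case}

\begin{theorem}\label{osg}
Let $a\equiv\nu$ and let $b$ be constant. Let $f,g$ be odd, with $f=f_0$ for large $s$ and $f_0$ as in (H4). Assume that $D_0:=-g-b\sqrt{2\nu F}$ is monotone for large $s$. Then some solution blows up in finite time if and only if $\int^\infty ds/(D_0)_+<\infty$.
\end{theorem}

\begin{proof}
Here $\Phi=\sqrt{2\nu F}$ and $|\Phi_\kappa^2-\Phi^2|\le2\nu|\kappa|s\Phi$. Thus $|\Phi_\kappa-\Phi|\le2\nu|\kappa|s$.

Suppose that the integral diverges. Then $\int^\infty ds/(s+(D_0)_+)$ also diverges. This is clear if $D_0$ is bounded above, and otherwise it follows from Cauchy's condensation test. Theorem \ref{bal}(a) shows that all solutions are global.

Suppose that it converges. Then $D_0$ is eventually nondecreasing and $D_0(s)/s\to\infty$. Repeat Step 4 above with $\phi=d$, with $\kappa<\kappa'<\kappa''<\min H$, and with $\omega=\min\{D_0/2,\Phi\}$. Then \eqref{sub} holds, and $\int^\infty ds/\omega<\infty$. The monotonicity of $\omega F^{-1/2}$ is not needed now. On $\Gamma$ we have $Z=y$, so $\partial_tZ=\eps'\omega(Z)$. In $\Omega$ we have $\partial_tZ\le C\eps'\Phi(Z)$ on $\{Z\ge s_1\}$, because $W\asymp\Phi\ge\omega$. The rest of the argument is unchanged.
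\end{proof}

For example, consider $\partial_tu=\Delta u-3u^5$ with $\partial_tu+\partial_\n u=u^3+u\log^\lambda(2+|u|)$ on $\Gamma$. In every smooth bounded domain, this problem has solutions that blow up exactly when $\lambda>1$.

\subsection{Power nonlinearities}

\begin{theorem}\label{class}
Assume \eqref{model}, and let $b$ be continuous.

(i) If $c_g<c_*$, the problem is dissipative.

(ii) If $c_g>c_*$, it is not dissipative. Some solution blows up in finite time if and only if $r_2>2$.

(iii) Let $c_g=c_*$, $r_2\ge2$, $f(s)=c_f|s|^{r_1-2}s$, $g(s)=-c_g|s|^{r_2-2}s$ and $h_1=h_2=0$. If $r_2>p$, let $b$ be constant. Then the problem is not dissipative. Some solution blows up in finite time if and only if \eqref{border} holds.
\end{theorem}

\begin{proof}
We write $r=r_2$.

\textbf{Step 1} (Reductions). If $r\le2$, then $Le^{Lt}$ is a supersolution for all large $L$, so all solutions are global. If $r_1>\gamma$, Lemma \ref{half} gives dissipativity. We may therefore assume $r_1\le\gamma$.

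The function $\Lambda$ is concave, hence continuous, and $\Lambda(0+)=0$. In case (i) we have $r_1=\gamma$, and we pick $c<c_f$ with $\Lambda(c)>c_g$. In case (ii) we pick $c>0$ with $\Lambda(c)<c_g$, and with $c>c_f$ if $r_1=\gamma$. For some $\delta>0$ and all large $s$,
\begin{equation}\label{gap}
\begin{aligned}
f(s)&\ge(c+\delta)s^{\gamma-1},&\quad-g(s)&\le(\Lambda(c)-\delta)s^{r-1}&&\text{in case (i)},\\
f(s)&\le(c-\delta)s^{\gamma-1},&\quad-g(s)&\ge(\Lambda(c)+\delta)s^{r-1}&&\text{in case (ii)}.
\end{aligned}
\end{equation}

\textbf{Step 2} (Cases (i) and (ii) for $r>p$). Here $\gamma=q(r-1)>p$. Thus $f_0=cs^{\gamma-1}$ satisfies (H4), and
\[
b_0\Phi=b_0\nu^{1/p}(qF)^{1/q}=\Lambda(c)s^{r-1}.
\]
Corollary \ref{lead} proves (i), and it proves (ii) when $r>2$.

It remains to exclude dissipativity in case (ii) when $r\le2$. The energy
\[
\mathcal E(U)=\J(U)+\int_\Omega\int_0^u(f(s)-h_1)\,ds\,dx+\int_\Gamma\int_0^v(g(s)-h_2)\,ds\,\frac{dS}b
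\]
is nonincreasing along solutions, and it is bounded below on bounded subsets of $\X^\infty$. Dissipativity would therefore make it bounded below on all Lipschitz functions.

Let $\Theta\ge0$ be Lipschitz and compactly supported in $[0,\infty)$, with $\Theta(0)=1$. Let $\chi\in C^1(\overline\Omega;[0,1])$, and put $u_M=M\chi\,\Theta(M^{\gamma/p-1}d)$. Rescaling the normal variable gives
\[
\limsup_{M\to\infty}M^{-r}\mathcal E(u_M)\le\int_\Gamma\Big(I\chi^p-\frac{c_g}{rb}\chi^r\Big)dS,\qquad I:=\int_0^\infty\big(A(|\Theta'|)+F(\Theta)\big).
\]
For the solution of $\Theta'=-\beta(\Phi(\Theta))$, the integrand of $I$ equals $\Phi(\Theta)|\Theta'|$. Cutting this solution off, we can make $I$ arbitrarily close to $\int_0^1\Phi=\Lambda(c)/(rb_0)$. So we may assume $I<c_g/(rb_1)$ for some $b_1>b_0$. If $\chi|_\Gamma$ is close in $L^1$ to the indicator function of $\{b<b_1\}$, the upper limit is negative. Hence $\mathcal E$ is unbounded below.

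\textbf{Step 3} (Cases (i) and (ii) for $r\le p$). Now $\gamma=r$. Let $K=(-c,\Lambda(c))\in\X^\infty$. If $r=p$, put $Z_m=m\varphi$, with $\varphi$ from Lemma \ref{ell}(b). If $r<p$, then $\int K\,d\mu=0$, and Lemma \ref{ell}(a) gives $\zeta$ with $\B\zeta=K$. In that case put
\[
Z_m=m+m^k\zeta,\qquad k:=\frac{r-1}{p-1}<1 .
\]
In both cases, uniformly on $\overline\Omega$ as $m\to\infty$,
\[
Z_m\asymp m,\qquad\partial_mZ_m\asymp1,\qquad\B Z_m=(1+o(1))KZ_m^{r-1}.
\]
In case (i), \eqref{gap} gives $\B Z_m+\F(Z_m)\ge\delta'm^{r-1}$ for $m\ge m_0$. Let $m'=-\eps m^{r-1}$ until $m$ reaches $m_0$, and keep $m=m_0$ afterwards. For small $\eps$ this is a supersolution, and dissipativity follows.

In case (ii), $\B Z_m+\F(Z_m)\le-\delta'm^{r-1}$ for large $m$. Then $m'=\eps m^{r-1}$ gives an unbounded subsolution, which blows up if $r>2$.

\textbf{Step 4} (Case (iii) for $r>p$). Take $f_0=f$, so that $-g=b\Phi$ exactly. The profile with $s_0=0$ and $E=F$ is $\psi(z)=Cz^{-p/(\gamma-p)}$, and \eqref{BZ} remains valid for it. With $\phi=x_1-\min_{\overline\Omega}x_1$, that formula shows that $\psi(\phi+\tau)$ is a stationary subsolution. Its maximum $\psi(\tau)$ is arbitrarily large, so the problem is not dissipative.

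For $\kappa>0$ we have $\Phi_\kappa=\Phi\,(1-\kappa F^{-1}\int_0^s\Phi)^{1/q}$. Therefore
\[
-g-b\Phi_\kappa\sim C\kappa\,s^{e},\qquad e:=1+(2-q)(r-1),\quad C>0 .
\]
If $p\le2$, then $e\le1$, and all solutions are global by Theorem \ref{bal}(a).

If $p>2$, then $1<e<r-1$. When $N\ge2$, we can choose $x_0$ and $\kappa$ with $0<\kappa<H(x_0)$. Theorem \ref{bal}(b), with $\omega=\delta s^{\min\{e,\gamma/p\}}$, then gives blowup.

When $N=1$, use the profile with $\kappa'=0$ and large $s_0\ge\|U_0\|_\infty$, and take $\phi=d$. Then $\Delta d=0$ near $\Gamma$, and $\Phi-\Psi\le\Phi(s_0)$ by concavity. By \eqref{BZ} and \eqref{Zt}, the choice $y'=b\Phi(s_0)$ gives a global supersolution.

\textbf{Step 5} (Case (iii) for $r\le p$). Use the notation of Step 3 with $c=c_f$, so that $\F(Z)=-KZ^{r-1}$ for $Z>0$. If $r=p$, every multiple of $\varphi$ is an equilibrium. So all solutions are bounded, and the problem is not dissipative.

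Let $r<p$; then $p>2$. We have
\[
\B Z_m+\F(Z_m)=m^{r-1}K\big[1-(1+m^{k-1}\zeta)^{r-1}\big]=O(m^{r-2+k}).
\]
Hence $m'=Cm^{r-2+k}$ gives a supersolution. It is global if $r-2+k\le1$, that is, if $r\le3-2/p$.

For the lower bound, put
\[
\lambda:=\frac{r-1}{\mu(\overline\Omega)}\int K\zeta\,d\mu=\frac{(r-1)\nu}{\mu(\overline\Omega)}\int_\Omega|\nabla\zeta|^pdx>0 .
\]
By Lemma \ref{ell}(a) there are functions $\zeta_\eps$ such that
\[
\B\zeta_\eps=K+\eps\big((r-1)K\zeta-\lambda\big),\qquad\|\zeta_\eps-\zeta\|_\infty\to0\quad(\eps\to0).
\]
Given a large $M$, let $\eps=M^{k-1}$ and $\widetilde Z_m=m+m^k\zeta_\eps$ for $|m-M|\le\delta M$. Since $m^{k-1}=\eps(1+O(\delta))$, Taylor expansion gives
\[
\B\widetilde Z_m+\F(\widetilde Z_m)=\eps m^{r-1}\big(-\lambda+O(\delta)+o(1)\big)\le-c'M^{r-2+k}
\]
for a fixed small $\delta$ and all large $M$. As $0<\partial_m\widetilde Z_m\le2$, we obtain a subsolution by letting $m$ run from $(1-\delta)M$ to $(1+\delta)M$ with speed $\frac12c'M^{r-2+k}$. It starts below $M$ and ends above $(1+\delta/2)M$.

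Consequently, if $U(t_0)\ge M$, then $U\ge(1+\delta/2)M$ at time $t_0+CM^{3-r-k}$, unless $U$ has already blown up. Iterating shows that $U$ is unbounded. If $r-2+k>1$, the time steps are summable, and $U$ blows up in finite time.
\end{proof}

\begin{remark}
Three questions are not settled here. The first is uniqueness for unbounded data when $r_1=\gamma$, $r_2>2$, and $c_g<c_*$ is not small. The second is case (iii) for $r_2>p$ and nonconstant $b$. The third is whether the continuity of $b$ can be dropped in Corollary \ref{lead}(b), which is the only place where it is used.
\end{remark}

\section{Appendix}

The first lemma is a variant of the trace estimate in the appendix of \cite{Gal}.

\begin{lemma}\label{trace}
Let $\theta=\min\{r_1/q,r_1-1\}$. For $w\in W^{1,p}(\Omega)\cap L^{r_1}(\Omega)$,
\[
\int_\Gamma|w|^{\theta+1}dS\le C\int_{\{w\ne0\}}\big(|\nabla w|^p+|w|^{r_1}+1\big)dx,\qquad C=C(\Omega,p,r_1).
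\]
\end{lemma}

\begin{proof}
The trace inequality in $W^{1,1}(\Omega)$ bounds the left-hand side by
\[
C\int_\Omega\big(|w|^\theta|\nabla w|+|w|^{\theta+1}\big)dx .
\]
Now apply Young's inequality, using $q\theta\le r_1$ and $\theta+1\le r_1$.
\end{proof}

The second lemma collects standard elliptic facts.

\begin{lemma}\label{ell}
Let $\alpha(r)=\nu r^{p-1}$.

(a) If $K\in\X^\infty$ and $\int K\,d\mu=0$, there is a unique $\zeta\in\V\cap\X^\infty$ with $\int\zeta\,d\mu=0$ and $\B\zeta=K$. For $p\ge2$, the map $K\mapsto\zeta$ is continuous in $\X^\infty$.

(b) For $r_2=p$ and $c>0$, the minimum in \eqref{Lam} is attained at a function $\varphi$ with $0<\inf\varphi\le\sup\varphi<\infty$ and $\B\varphi=(-c\varphi^{p-1},\Lambda(c)\varphi^{p-1})$.
\end{lemma}

\begin{proof}
Direct minimization gives weak solutions $\zeta$ and $\varphi\ge0$ in $W^{1,p}(\Omega)$. Strict monotonicity gives the uniqueness of $\zeta$.

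Suppose that $w\in W^{1,p}(\Omega)$ and $L>0$ satisfy
\[
\int_\Omega\pi'(w)|\nabla w|^pdx\le C\int_{\overline\Omega}(L+|w|)^{p-1}|\pi(w)|\,d\mu
\]
for all nondecreasing Lipschitz $\pi$ with $\pi(0)=0$. We have $W^{1,p}(\Omega)\subset\X^{\vartheta p}$ for some $\vartheta>1$. Choosing truncated powers for $\pi$ gives, for $\bar w=L+|w|$,
\[
\|\bar w\|_{\vartheta j}\le(Cj^p)^{1/j}\|\bar w\|_j\qquad(j\ge p).
\]
Moser's iteration then yields $\|w\|_\infty\le C(L+\|w\|_p)$.

This applies to $\zeta$ and to $\varphi$, so both are bounded. For $p\ge2$ we have $(\ba(\xi)-\ba(\xi'))\cdot(\xi-\xi')\ge c'|\xi-\xi'|^p$. The estimate therefore also applies to $w=\zeta_1-\zeta_2$, with $L=\|K_1-K_2\|_\infty^{1/(p-1)}$. Testing with $w$ and using Poincar\'e's inequality gives $\|w\|_p\le CL$. This proves (a).

By Harnack's inequality for nonnegative solutions of $-\nu\Delta_p\varphi+c\varphi^{p-1}=0$ \cite{Tr}, the function $\varphi$ has a positive lower bound on each compact subset of $\Omega$. For large $L$, the function $\eps e^{Ld}$ is a subsolution of this equation in $\{d<\ell_0\}$, with negative normal derivative on $\Gamma$. For small $\eps$ it lies below $\varphi$ near $\{d=\ell_0\}$. Testing with $(\eps e^{Ld}-\varphi)_+$ in $\{d<\ell_0\}$ gives $\varphi\ge\eps$ there.
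\end{proof}

\end{document}
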